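\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Ra}{\mathrm{R}}
\newcommand{\Vt}{\widetilde V}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\begin{center}
{\large\bf A complete solution to the Busemann--Petty problem\\ for dual volumes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:}
Rubin and Zhang asked when an inequality between the $k$th dual volumes of all $m$-dimensional central sections of two origin-symmetric convex bodies in $\Rn$ passes to the $l$th dual volumes of the bodies. For $m=2,3$, whole intervals of orders were left undecided. We answer the question for all real $k,l$ and all $2\le m\le n-1$: it does so exactly when $k=l$, or when $m\in\{2,3\}$ and $0<l-k\le n-m$. For every $m\ge3$ we also determine all pairs of rotation invariant measures with positive continuous densities for which the comparison holds. When $m=3$, the criterion is the concavity of one function of one variable.
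\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

We work in $\Rn$, $n\ge3$, with unit ball $B_n$ and unit sphere $\Sp$. The set of $m$-dimensional linear subspaces is $G(n,m)$, and $m$ always satisfies $2\le m\le n-1$. The rotation invariant probability measures on $\Sp$ and on $\Sp\cap E$ are denoted by $\sigma$ and $\sigma_E$. A \emph{star body} $K$ is given by a positive continuous \emph{radial function} $\rho_K$ on $\Sp$, through $K=\{ru: u\in\Sp,\ 0\le r\le\rho_K(u)\}$.

In 1956, Busemann and Petty \cite{BP} asked whether the volumes of the central hyperplane sections of origin-symmetric convex bodies control the volumes of the bodies. They do for $n\le4$ and do not for $n\ge5$; see Lutwak \cite{Lu88}, Gardner \cite{Ga}, Zhang \cite{Zh99}, and Gardner, Koldobsky and Schlumprecht \cite{GKS}. Zhang \cite{Zh96} raised the same question for sections of dimension $m$. Counterexamples for $m\ge4$ are due to Bourgain and Zhang \cite{BZ} (see also \cite{Ko,RZ}), and Lin, Liu and Xiong \cite{LLX} recently gave an affirmative answer for $m=2,3$.

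Volume is one member of the scale of \emph{dual volumes} of Lutwak \cite{Lu75}. Put $h_k(r)=r^k/k$ for real $k\ne0$, put $h_0(r)=\log r$, and define
\[
\Vt_k(K)=\int_{\Sp}h_k(\rho_K)\dd\sigma,\qquad
\Vt_k(K\cap E)=\int_{\Sp\cap E}h_k(\rho_K)\dd\sigma_E .
\]
With this normalization every $\Vt_k$ increases under inclusion. For $k>0$ and $E\in G(n,m)$, the number $\Vt_k(K\cap E)$ is a constant multiple of $\int_{K\cap E}|x|^{k-m}\dd x$. The \emph{Busemann--Petty problem for dual volumes} is the following.

\vskip 3pt
$\mathbf{(DBP).}$ For which $m$, $k$ and $l$ do all origin-symmetric convex bodies $K,L$ in $\Rn$ satisfy
\[
\Vt_k(K\cap E)\le \Vt_k(L\cap E),\quad\forall\,E\in G(n,m)\quad\Longrightarrow\quad \Vt_l(K)\le \Vt_l(L)\,?
\]

Questions of this kind go back to Hadwiger \cite{Ha}, who treated bodies of revolution in $\mathbb R^3$, and to Zhang \cite{Zh94}. Rubin and Zhang \cite{RZ} studied the problem in all dimensions. They obtained a negative answer for $m\ge4$ and a full solution for bodies of revolution. For general bodies and $m=2,3$ they settled some orders and left the others open. Rubin \cite{Ru} returned to the problem in the language of power weights. For $l=n$ and $m=2,3$, he records failure when $l-k>n-m$, and lists as open the two ranges
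\[
0<l-k\le n-m\quad(l-k\ne1)\qquad\text{and}\qquad l-k<0 .
\]
The theorem of \cite{LLX} decides the endpoint $l-k=n-m$. For ordinary quermassintegrals other than volume, the analogous problem has a negative answer, by work of Tao \cite{Tao}.

Our first result decides every case of the DBP problem.

\begin{thm}\label{main}
Let $2\le m\le n-1$ and $k,l\in\mathbb R$. The implication in \textup{(DBP)} holds if and only if
\[
k=l,\qquad\text{or}\qquad m\in\{2,3\}\ \text{ and }\ 0<l-k\le n-m .
\]
\end{thm}

Powers can be replaced by general functions. Let $G,F\in C^1(0,\infty)$ have positive derivatives. Call the pair $(G,F)$ \emph{admissible for $(n,m)$} if all origin-symmetric convex bodies $K,L$ in $\Rn$ satisfy
\begin{equation}\label{GF}
\begin{gathered}
\int_{\Sp\cap E}G(\rho_K)\dd\sigma_E\le\int_{\Sp\cap E}G(\rho_L)\dd\sigma_E,\quad\forall\,E\in G(n,m)\\
\Longrightarrow\quad \int_{\Sp}F(\rho_K)\dd\sigma\le\int_{\Sp}F(\rho_L)\dd\sigma .
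\end{gathered}
\end{equation}
If sections are measured with a density $g(|x|)$ and bodies with a density $f(|x|)$, then $G'(r)=r^{m-1}g(r)$ and $F'(r)=r^{n-1}f(r)$. The problem with two densities was studied by Zvavitch \cite{Zv} and Rubin \cite{Ru}, and more recently by Galicer, Haddad and Singer \cite{GHS}. Their criteria ask for a positive representation of a function that depends on the body. The criterion below involves the weights alone. Put
\begin{equation}\label{Phi}
\Phi(r)=\frac{F'(r)}{G'(r)},\qquad \Theta(s)=\Phi\big(s^{1/(n-m)}\big),\qquad r,s>0 .
\end{equation}

\begin{thm}\label{radial}
The following assertions hold.
\begin{itemize}
\item[$(1).$] If $m\in\{2,3\}$ and $\Theta$ is concave, then $(G,F)$ is admissible. Moreover, \eqref{GF} then holds for every origin-symmetric star body $L$.
\item[$(2).$] If $m=3$ and $\Theta$ is not concave, then $(G,F)$ is not admissible. There is a counterexample in which $K$ is an ellipsoid.
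\item[$(3).$] If $m\ge4$, then $(G,F)$ is admissible if and only if $\Theta$ is constant.
\end{itemize}
\end{thm}

For $m=2$ and weights that are not powers, we prove only that concavity is sufficient. We do not characterize the admissible pairs in that case.

Rubin \cite{Ru} also asked about more general homogeneous weights. Here we have a sufficient condition. Write $\|\cdot\|_M$ for the norm with unit ball $M$.

\begin{thm}\label{mixed}
Let $m\in\{2,3\}$, let $M_1,\dots,M_N$ be origin-symmetric convex bodies in $\Rn$, and let $a_j\ge0$ satisfy $a_1+\dots+a_N\le n-m$. Let $g\ge0$ be even and continuous on $\Rn\setminus\{0\}$, with $\int_0^1r^{m-1}\max_{|x|=r}g(x)\dd r<\infty$, and put $f=g\prod_j\|\cdot\|_{M_j}^{-a_j}$. If $K$ is an origin-symmetric convex body and $L$ is an origin-symmetric star body, then
\[
\int_{K\cap E}g\dd x\le\int_{L\cap E}g\dd x,\quad\forall\,E\in G(n,m)\quad\Longrightarrow\quad\int_Kf\dd x\le\int_Lf\dd x .
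\]
\end{thm}

We now describe the proofs.

First, a standard argument reduces \eqref{GF} to a positivity property of $\Phi(\rho_K)$: this function should have a nonnegative integral against every function whose averages over $m$-dimensional subspaces are nonnegative.

Second, for $\Phi(r)=r^{n-3}$ and $m=3$ this property is the theorem of Lin, Liu and Xiong \cite{LLX}, proved by means of the Hessian determinant of the $3$-plane transform. The affirmative results follow quickly once it is applied to the truncations $K\cap rB_n$. Indeed, every positive concave function of $\rho_K^{n-m}$ is a limit of positive combinations of the functions $\rho_{K\cap rB_n}^{n-m}$.

Finally, we show by explicit test functions that nothing more is true. For $m=3$, the test is applied to a strongly sheared ball. The shear cancels from the term containing $\Theta'$ and magnifies the term containing $\Theta''$, which forces concavity. For $m\ge4$ we use a rational test function that detects $\Phi'$, and for $m=2$ ellipsoids of revolution suffice.

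Section \ref{prelim} fixes the terminology and states the results that we quote. The three theorems are proved in Section \ref{proofs}.

\vskip 20pt
\section{\bf Preliminaries}\label{prelim}

\subsection{The Funk--Radon transform and positivity}\
\vskip 5pt

For $\varphi\in C(\Sp)$, put
\[
(\Ra_m\varphi)(E)=\int_{\Sp\cap E}\varphi\dd\sigma_E,\qquad E\in G(n,m).
\]
Let $\dd E$ be the invariant probability measure on $G(n,m)$. By uniqueness of the invariant measure on pairs $(u,E)$ with $u\in E$, every bounded Borel function $w$ on $G(n,m)$ satisfies
\begin{equation}\label{duality}
\int_{G(n,m)}(\Ra_m\varphi)\,w\dd E=\int_{\Sp}\varphi(u)\,(\Ra_m^tw)(u)\dd\sigma(u),
\end{equation}
where $(\Ra_m^tw)(u)$ is the mean of $w$ over the subspaces containing $u$. In particular, $\Ra_m\varphi$ and $\varphi$ have the same mean. Applying this inside a subspace, we see that
\begin{equation}\label{up}
\Ra_j\varphi\ge0\quad\Longrightarrow\quad \Ra_m\varphi\ge0\qquad(j\le m).
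\end{equation}

We call an even function $f\in C(\Sp)$ \emph{$m$-positive} if
\[
\int_{\Sp}f\varphi\dd\sigma\ge0\qquad\text{for every even }\varphi\in C(\Sp)\text{ with }\Ra_m\varphi\ge0 .
\]
The $m$-positive functions form a convex cone that is closed under uniform convergence.

Fix $e\in\Sp$. For $u\in\Sp$ and a subspace $E$, we write
\[
t=\langle u,e\rangle,\qquad c=|P_Ee|\in[0,1],
\]
where $P_E$ is the orthogonal projection. Under $\sigma$, the variable $t$ has density $\beta_n(1-t^2)^{(n-3)/2}$ on $[-1,1]$, with $\beta_n>0$. For $\lambda>-1$, the function $(1+\lambda t^2)^{-1/2}$ is the radial function of the ellipsoid $\{|x|^2+\lambda\langle x,e\rangle^2\le1\}$. The section of this ellipsoid by $E\in G(n,m)$ has $m-1$ semiaxes equal to $1$ and one equal to $(1+\lambda c^2)^{-1/2}$. Computing its volume in polar coordinates gives
\begin{equation}\label{ell}
\Ra_m\big[(1+\lambda t^2)^{-m/2}\big](E)=(1+\lambda c^2)^{-1/2}.
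\end{equation}

Let $\mathcal K_+$ be the class of origin-symmetric star bodies $K$ such that $1/\rho_K$ is smooth and $\nabla^2(1/\rho_K)+(1/\rho_K)I$ is positive definite, where $\nabla^2$ is the spherical Hessian. These bodies are convex. The class contains all centered ellipsoids and is invariant under dilations. It is also stable under smooth even perturbations of $\rho_K$ that are small in $C^2$.

\subsection{Several known results}\
\vskip 5pt

Gardner \cite{Ga} proved that every origin-symmetric convex body in $\mathbb R^3$ is an intersection body. We need the following consequence.

\begin{thm}[\cite{Ga}]\label{gardner}
If $K$ is an origin-symmetric convex body in $\mathbb R^3$, then $\rho_K$ is $2$-positive.
\end{thm}

By Pr\'ekopa's theorem \cite{Pr}, marginals and convolutions of integrable log-concave functions are log-concave.

Let $\Delta(\zeta_1,\dots,\zeta_q)$ be the $q$-dimensional volume of the parallelepiped spanned by $\zeta_1,\dots,\zeta_q$. The two formulas below are the Andr\'eief identity (see \cite{Fo}) and the linear Blaschke--Petkantschin formula (see \cite[Theorem 7.2.1]{SW}).

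\begin{thm}\label{formulas}
The following assertions hold.
\begin{itemize}
\item[$(1).$] If $\psi$ is a Schwartz function on $\mathbb R^q$, then
\[
\det\int_{\mathbb R^q}\zeta\otimes\zeta\,\psi(\zeta)\dd\zeta=\frac1{q!}\int_{(\mathbb R^q)^q}\Delta^2\prod_{j=1}^q\psi(\zeta_j)\dd\zeta_1\cdots\dd\zeta_q .
\]
\item[$(2).$] For $1\le q\le d$ there is $b_{d,q}>0$ such that every $h\in L^1((\mathbb R^d)^q)$ satisfies
\[
\int_{(\mathbb R^d)^q}h\dd\zeta_1\cdots\dd\zeta_q=b_{d,q}\int_{G(d,q)}\int_{W^q}h\,\Delta^{d-q}\dd\zeta_1\cdots\dd\zeta_q\dd W .
\]
\end{itemize}
\end{thm}

\vskip 20pt
\section{\bf Proofs of Theorems \ref{main}, \ref{radial} and \ref{mixed}}\label{proofs}

Throughout this section $q=n-m$. We begin with the reduction to $m$-positivity. Both halves are standard: the first is the argument of Lutwak \cite{Lu88} in the form given by Zvavitch \cite{Zv}, and the second is the usual perturbation argument (compare \cite{Zh96,RZ}).

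\begin{lem}\label{reduction}
Let $\Phi$ be given by \eqref{Phi}.
\begin{itemize}
\item[$(1).$] If $\Phi$ is nondecreasing and $\Phi(\rho_K)$ is $m$-positive, then \eqref{GF} holds for $K$ and every origin-symmetric star body $L$.
\item[$(2).$] If $K\in\mathcal K_+$ and $\Phi(\rho_K)$ is not $m$-positive, then \eqref{GF} fails for $K$ and some $L\in\mathcal K_+$.
\end{itemize}
\end{lem}

\begin{proof}
(1). For $a,b>0$, in either order,
\[
F(b)-F(a)-\Phi(a)\big(G(b)-G(a)\big)=\int_a^b\big(\Phi(r)-\Phi(a)\big)G'(r)\dd r\ge0 .
\]
The hypothesis of \eqref{GF} says that $\varphi=G(\rho_L)-G(\rho_K)$ has $\Ra_m\varphi\ge0$. Hence
\[
\int_{\Sp}\big(F(\rho_L)-F(\rho_K)\big)\dd\sigma\ge\int_{\Sp}\Phi(\rho_K)\varphi\dd\sigma\ge0 .
\]

(2). Choose an even continuous $\varphi$ with $\Ra_m\varphi\ge0$ and $\int\Phi(\rho_K)\varphi\dd\sigma<0$. After adding a small positive constant to $\varphi$, we may assume that $\inf\Ra_m\varphi>0$. A smooth even function $\chi$ that is uniformly close to $\varphi/G'(\rho_K)$ then satisfies
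\[
\inf\Ra_m\big(G'(\rho_K)\chi\big)>0,\qquad \int_{\Sp}F'(\rho_K)\chi\dd\sigma<0 .
\]
For small $\varepsilon>0$, the function $\rho_L=\rho_K+\varepsilon\chi$ defines a body $L\in\mathcal K_+$. Uniformly on $\Sp$,
\[
G(\rho_L)-G(\rho_K)=\varepsilon G'(\rho_K)\chi+o(\varepsilon),\qquad F(\rho_L)-F(\rho_K)=\varepsilon F'(\rho_K)\chi+o(\varepsilon).
\]
So for small $\varepsilon$ the hypothesis of \eqref{GF} holds and its conclusion fails.
\end{proof}

The next theorem is due to Lin, Liu and Xiong \cite[Theorems 3.2 and 3.3, and the proof of Theorem 1.1]{LLX}. To keep the paper self-contained, we give their argument in the form that we need.

\begin{thm}[\cite{LLX}]\label{endpoint}
If $m\in\{2,3\}$ and $K$ is an origin-symmetric convex body in $\Rn$, then $\rho_K^{n-m}$ is $m$-positive.
\end{thm}

\begin{proof}
\textbf{Step 1.} The case $m=3$.

Let $f\ge0$ be an even log-concave Schwartz function, and let $\widehat f(\zeta)=\int f(x)e^{-i\langle x,\zeta\rangle}\dd x$. For $E\in G(n,3)$ and $y\in E^\perp$, Fourier inversion gives
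\[
P(y):=\int_Ef(x+y)\dd x=(2\pi)^{-q}\int_{E^\perp}\widehat f(\zeta)e^{i\langle y,\zeta\rangle}\dd\zeta .
\]
The function $P$ is even and log-concave, so it is largest at $0$. Therefore
\[
w(E):=\det\int_{E^\perp}\zeta\otimes\zeta\,\widehat f(\zeta)\dd\zeta=\det\big(-(2\pi)^qD^2P(0)\big)\ge0 .
\]
The function $w$ is continuous on $G(n,3)$. As $E$ runs through the subspaces containing $u$, its complement $W=E^\perp$ runs through the $q$-dimensional subspaces of $u^\perp$, and $\dim u^\perp=q+2$. Both parts of Theorem \ref{formulas}, with $d=q+2$, now give
\[
(\Ra_3^tw)(u)=\frac1{q!\,b_{q+2,q}}\Big(\int_{u^\perp}\widehat f(\zeta)\dd\zeta\Big)^q
=\frac{(2\pi)^{(n-1)q}}{q!\,b_{q+2,q}}\Big(\int_{\mathbb R}f(ru)\dd r\Big)^q .
\]
If $\Ra_3\varphi\ge0$, it follows from \eqref{duality} that
\begin{equation}\label{smooth}
\int_{\Sp}\varphi(u)\Big(\int_{\mathbb R}f(ru)\dd r\Big)^q\dd\sigma(u)\ge0 .
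\end{equation}
Take for $f$ the convolution of $\mathbf 1_K$ with the centered Gaussian density of covariance $\varepsilon^2I$. Then $\int f(ru)\dd r$ is the mean of the chord length $\vol_1(K\cap(y+\mathbb Ru))$ over a Gaussian vector $y\in u^\perp$ of covariance $\varepsilon^2I$. The chord length is at most the diameter of $K$. It is concave near $y=0$, hence continuous there, with value $2\rho_K(u)$. Letting $\varepsilon\to0$ in \eqref{smooth}, dominated convergence gives $\int\varphi\rho_K^q\dd\sigma\ge0$.

\textbf{Step 2.} The case $m=2$.

For $n=3$ this is Theorem \ref{gardner}. Let $n\ge4$ and $\Ra_2\varphi\ge0$. Theorem \ref{gardner}, applied to $K\cap E$ for each $E\in G(n,3)$, shows that $\Ra_3(\varphi\rho_K)\ge0$. Step 1 then yields $\int(\varphi\rho_K)\rho_K^{n-3}\dd\sigma\ge0$.
\end{proof}

Convex bodies can be intersected, and this lets us pass from one exponent to all the others.

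\begin{thm}\label{positive}
Let $m\in\{2,3\}$, and let $K,K_0,\dots,K_N$ be origin-symmetric convex bodies in $\Rn$.
\begin{itemize}
\item[$(1).$] If $\Theta:(0,\infty)\to(0,\infty)$ is concave, then $\Theta(\rho_K^q)$ is $m$-positive.
\item[$(2).$] If $p_j\ge0$ and $p_0+\dots+p_N=q$, then $\prod_j\rho_{K_j}^{p_j}$ is $m$-positive.
\end{itemize}
\end{thm}

\begin{proof}
(1). A positive concave function on $(0,\infty)$ is continuous and nondecreasing. Choose $0<s_1<\dots<s_J$ such that $[s_1,s_J]$ contains the range of $\rho_K^q$. Consider the polygonal function with vertices $(0,0)$ and $(s_j,\Theta(s_j))$, continued as a constant beyond $s_J$. It is concave, because $\Theta(0+)\ge0$ and $\Theta$ is concave and nondecreasing. Hence it equals $\sum_j\alpha_j\min(s,s_j)$, where $\alpha_j\ge0$ is the drop of the slope at $s_j$. Each function
\[
\min(\rho_K^q,s_j)=\rho^q_{K\cap s_j^{1/q}B_n}
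\]
is $m$-positive by Theorem \ref{endpoint}. As the partition of $[s_1,s_J]$ is refined, the sums $\sum_j\alpha_j\min(\rho_K^q,s_j)$ converge uniformly to $\Theta(\rho_K^q)$.

(2). We may discard the zero exponents and, by Theorem \ref{endpoint}, assume that $N\ge1$. For $\tau\in(0,\infty)^N$, put $K_\tau=K_0\cap\tau_1K_1\cap\dots\cap\tau_NK_N$. Then
\[
\rho_{K_\tau}^q=q\int_0^{\rho_{K_0}}r^{q-1}\prod_{j=1}^N\mathbf 1_{\{\tau_j>r/\rho_{K_j}\}}\dd r .
\]
Integrating first in $\tau$, we obtain
\[
\int_{(0,\infty)^N}\rho_{K_\tau}^q\prod_{j=1}^N\tau_j^{-p_j-1}\dd\tau=\frac{q}{p_0p_1\cdots p_N}\prod_{j=0}^N\rho_{K_j}^{p_j}.
\]
Each $\rho_{K_\tau}^q$ is $m$-positive, so the claim follows from the Fubini theorem.
\end{proof}

We turn to the necessary conditions. In the next two theorems it is enough to treat smooth $\Phi$, for the following reason. Suppose that $\Phi$ is continuous and that $\Phi(\rho_K)$ is $m$-positive for all $K$ in a dilation invariant class. Let $\eta_j$ be smooth probability densities whose supports shrink to $1$, and put
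\[
\Phi_j(r)=\int_0^\infty\Phi(\lambda r)\eta_j(\lambda)\dd\lambda .
\]
These functions are smooth and converge to $\Phi$ locally uniformly. They have the same positivity property, since $\lambda\rho_K=\rho_{\lambda K}$. The conclusions of both theorems are preserved under pointwise limits.

\begin{thm}\label{three}
Let $n\ge4$, $q=n-3$, and let $\Phi:(0,\infty)\to(0,\infty)$ be continuous. If $\Phi(\rho_K)$ is $3$-positive for every centered ellipsoid $K$, then $\Theta(s)=\Phi(s^{1/q})$ is concave.
\end{thm}

\begin{proof}
\textbf{Step 1.} A necessary condition for $3$-positivity.

Let $f$ be smooth, even and $3$-positive, and put
\[
A(t)=(1-t^2)^{q/2}\int_{\Sp\cap e^\perp}f\big(\sqrt{1-t^2}\,\theta+te\big)\dd\sigma_{e^\perp}(\theta),\qquad |t|<1 .
\]
This function is smooth and even. We claim that it is nonincreasing on $[0,1)$.

Let $X\ge0$ be smooth with compact support in $(0,1)$, and put $\varphi(u)=X'(|t|)$. On a two-dimensional sphere $\Sp\cap E$, the variable $t$ is uniformly distributed on $[-c,c]$. Thus $\Ra_3\varphi(E)=X(c)/c\ge0$ if $c>0$, and $\Ra_3\varphi(E)=0$ if $c=0$. Consequently,
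\[
0\le\int_{\Sp}f\varphi\dd\sigma=2\beta_n\int_0^1A X'\dd t=-2\beta_n\int_0^1A'X\dd t .
\]
As $X$ is arbitrary, $A'\le0$ on $(0,1)$.

\textbf{Step 2.} Application to sheared balls.

Assume that $\Phi$ is smooth. Fix $s>0$ and $v\in e^\perp$, and consider the ellipsoid
\[
K=s^{1/q}\big\{y+ze:\ y\in e^\perp,\ z\in\mathbb R,\ |y-zv|^2+z^2\le1\big\}.
\]
Write $u=(\theta+\tau e)/\sqrt{1+\tau^2}$ with $\theta\in\Sp\cap e^\perp$, so that $1-t^2=(1+\tau^2)^{-1}$. As $\tau\to0$, uniformly in $\theta$,
\begin{align*}
\rho_K(u)^q&=s\,(1+\tau^2)^{q/2}\big(1-2\tau\langle\theta,v\rangle+\tau^2(|v|^2+1)\big)^{-q/2}\\
&=s\Big(1+q\tau\langle\theta,v\rangle+\frac{q\tau^2}2\big((q+2)\langle\theta,v\rangle^2-|v|^2\big)+O(|\tau|^3)\Big).
\end{align*}
Since $\dim e^\perp=q+2$, the mean of $\langle\theta,v\rangle^2$ is $|v|^2/(q+2)$. The mean of $\langle\theta,v\rangle$ is $0$. So in the Taylor expansion of $f=\Theta(\rho_K^q)$, the terms containing $\Theta'(s)$ have mean zero up to order $\tau^2$, and
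\[
A(t)=\Theta(s)+\frac{\tau^2}2\Big(\frac{q^2s^2|v|^2}{q+2}\,\Theta''(s)-q\,\Theta(s)\Big)+O(|\tau|^3).
\]
By Step 1, the coefficient of $\tau^2$ is nonpositive. That is,
\[
q\,s^2|v|^2\,\Theta''(s)\le(q+2)\,\Theta(s)\qquad\text{for all }v\in e^\perp .
\]
Letting $|v|\to\infty$ gives $\Theta''(s)\le0$.
\end{proof}

\begin{thm}\label{four}
Let $4\le m\le n-1$, and let $\Phi:(0,\infty)\to(0,\infty)$ be continuous. If $\Phi(\rho_K)$ is $m$-positive for every $K\in\mathcal K_+$, then $\Phi$ is constant.
\end{thm}

\begin{proof}
\textbf{Step 1.} There is a constant $C_n$ such that, if $f$ is $m$-positive and equals a constant $f_0>0$ near $\Sp\cap e^\perp$, then
\begin{equation}\label{quartic}
\int_{\Sp}(f-f_0)\,t^{-4}\dd\sigma\ge-C_nf_0 .
\end{equation}

Apply the operator $\frac43(\lambda\partial_\lambda+\frac12)(\lambda\partial_\lambda+\frac32)$ to \eqref{ell} with $m=4$, and multiply by $\lambda^2$. For $\lambda\ge1$ and $E\in G(n,4)$, this gives
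\[
\Ra_4\varphi_\lambda(E)=\frac{\lambda^2}{(1+\lambda c^2)^{5/2}},\qquad\text{where}\quad
\varphi_\lambda(u)=\lambda^2\,\frac{1-6\lambda t^2+\lambda^2t^4}{(1+\lambda t^2)^4}.
\]
In particular, $\Ra_m\varphi_\lambda\ge0$ by \eqref{up}.

For a uniformly distributed $E\in G(n,4)$, the variable $c^2$ has the beta distribution with parameters $2$ and $(n-4)/2$. So the probability that $c^2\le x$ is at most $Cx^2$, where $C$ depends only on $n$. By \eqref{duality} and integration by parts,
\[
\int_{\Sp}\varphi_\lambda\dd\sigma=\int_{G(n,4)}\frac{\lambda^2\dd E}{(1+\lambda c^2)^{5/2}}
\le1+\frac{5C}2\int_0^\infty\frac{y^2\dd y}{(1+y)^{7/2}}=:C_n .
\]
It follows that
\[
0\le\int_{\Sp}f\varphi_\lambda\dd\sigma\le C_nf_0+\int_{\Sp}(f-f_0)\varphi_\lambda\dd\sigma .
\]
As $\lambda\to\infty$, we have $\varphi_\lambda\to t^{-4}$ uniformly on the support of $f-f_0$. This proves \eqref{quartic}.

\textbf{Step 2.} Application to perturbed balls.

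Assume that $\Phi$ is smooth and that $\Phi'(r)\ne0$ for some $r>0$. Fix a nonzero smooth function $\eta\ge0$ with compact support in $(1,2)$. The functions $\delta^2\eta(|t|/\delta)$, $0<\delta\le1/4$, are bounded in $C^2(\Sp)$. Hence there is $\kappa\neq0$, of the same sign as $\Phi'(r)$, such that
\[
\rho_{K_\delta}=\frac r{1+\kappa\delta^2\eta(|t|/\delta)}
\]
defines a body $K_\delta\in\mathcal K_+$ for all these $\delta$.

Put $f=\Phi(\rho_{K_\delta})$ and $f_0=\Phi(r)$. Then $f-f_0$ is supported in $\{\delta\le|t|\le2\delta\}$, where it equals $-\kappa r\Phi'(r)\delta^2\eta(|t|/\delta)+O(\delta^4)$. Therefore, as $\delta\to0$,
\[
\int_{\Sp}(f-f_0)\,t^{-4}\dd\sigma=-\frac{2\beta_n\kappa r\Phi'(r)}{\delta}\int_1^2\frac{\eta(y)}{y^4}\dd y+O(\delta)\longrightarrow-\infty .
\]
This contradicts \eqref{quartic}.
\end{proof}

The last lemma handles powers when $m=2$. The upper bound on $p$ agrees with the negative results in \cite{RZ,Ru}; we include a proof so that all real orders are covered.

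\begin{lem}\label{two}
If $\rho_K^p$ is $2$-positive for every centered ellipsoid $K$ in $\Rn$, then $0\le p\le n-2$.
\end{lem}

\begin{proof}
Suppose that $p<0$. The function $(\varepsilon+t^2)^{-1/2}$ is the radial function of an ellipsoid. Letting $\varepsilon\to0$, we find that $|t|^{|p|}$ is $2$-positive. By \eqref{ell}, for $\lambda>0$ the function $(1+\lambda t^2)^{-1}-(1+\lambda)^{-1/2}$ has a nonnegative transform $\Ra_2$. Hence
\[
\int_{\Sp}|t|^{|p|}\dd\sigma\le\sqrt{1+\lambda}\int_{\Sp}\frac{|t|^{|p|}\dd\sigma}{1+\lambda t^2}
\le2\beta_n\sqrt{\frac{1+\lambda}\lambda}\int_0^{\sqrt\lambda}\frac{(y/\sqrt\lambda)^{|p|}}{1+y^2}\dd y .
\]
By dominated convergence the right side tends to $0$ as $\lambda\to\infty$, which is impossible.

Suppose that $p>n-2$. For $0<\varepsilon<1$, put $Q=1-t^2+\varepsilon t^2$ and $I(a)=\int Q^{-a/2}\dd\sigma$. The function $Q^{-1/2}$ is the radial function of an ellipsoid. By \eqref{ell} with $\lambda=\varepsilon-1$, we have $\Ra_2(\varepsilon^{-1/2}-Q^{-1})\ge0$. Thus $I(p+2)\le\varepsilon^{-1/2}I(p)$. By H\"older's inequality $\log I$ is convex, so $I(a+2)/I(a)$ is nondecreasing in $a$. Fixing $a$ with $n-2<a<\min(p,n-1)$, we get
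\[
I(a+2)\le\varepsilon^{-1/2}I(a)\le\varepsilon^{-1/2}\int_{\Sp}(1-t^2)^{-a/2}\dd\sigma .
\]
The last integral is finite because $a<n-1$. On the other hand, $Q\le2\varepsilon$ on the set $\{1-t^2\le\varepsilon\}$, whose measure is at least a constant times $\varepsilon^{(n-1)/2}$. So $I(a+2)$ is at least a constant times $\varepsilon^{(n-3-a)/2}$. It follows that $\varepsilon^{(n-2-a)/2}$ stays bounded as $\varepsilon\to0$, contrary to $a>n-2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{radial}]
If $\Theta$ is concave, then it is nondecreasing, and so is $\Phi$. Since $\Phi(\rho_K)=\Theta(\rho_K^q)$, assertion (1) follows from Theorem \ref{positive}\,(1) and Lemma \ref{reduction}\,(1). Assertion (2) follows from Theorem \ref{three} and Lemma \ref{reduction}\,(2).

If $\Theta$ is constant, then $F$ is an increasing affine function of $G$, and \eqref{GF} follows by averaging over $E$. Conversely, if $m\ge4$ and $(G,F)$ is admissible, then $\Phi$ is constant by Lemma \ref{reduction}\,(2) and Theorem \ref{four}. This proves (3).
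\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Take $G=h_k$ and $F=h_l$. Then $\Phi(r)=r^{l-k}$ and $\Theta(s)=s^{(l-k)/(n-m)}$. The function $\Theta$ is constant exactly when $k=l$, and concave exactly when $0\le l-k\le n-m$. Theorem \ref{radial} therefore gives the assertion for $m\ge3$, and its affirmative part for $m=2$. If $m=2$ and $l-k\notin[0,n-2]$, then Lemma \ref{two} and Lemma \ref{reduction}\,(2) provide a counterexample.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mixed}]
Put $p_0=q-\sum_ja_j\ge0$ and
\[
\varphi(u)=\int_{\rho_K(u)}^{\rho_L(u)}r^{m-1}g(ru)\dd r .
\]
This function is even and continuous, and in polar coordinates the hypothesis reads $\Ra_m\varphi\ge0$. We have
\[
r^{n-1}f(ru)=r^{m-1}g(ru)\cdot r^{p_0}\prod_j\rho_{M_j}(u)^{a_j},
\]
and $r^{p_0}$ is nondecreasing. So $f$ is locally integrable and, whichever of $\rho_K(u)$ and $\rho_L(u)$ is larger,
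\[
\int_{\rho_K(u)}^{\rho_L(u)}r^{n-1}f(ru)\dd r\ge\varphi(u)\,\rho_K(u)^{p_0}\prod_j\rho_{M_j}(u)^{a_j}.
\]
The integral of the left side over $\Sp$ is a positive multiple of $\int_Lf-\int_Kf$. The integral of the right side is nonnegative by Theorem \ref{positive}\,(2).
\end{proof}

\noindent{\bf Remark.} (i). For $m=3$, Theorems \ref{positive} and \ref{three} show that ellipsoids are already the worst case: if \eqref{GF} holds whenever $K$ is an ellipsoid, then it holds for every origin-symmetric convex body $K$.

(ii). Yaskin \cite{Ya} solved the hyperplane problem for centrally symmetric convex bodies in an open hemisphere of $\mathbb S^n$, centered at its pole. Central projection turns the problem for $m$-dimensional totally geodesic sections through the pole into \eqref{GF}, with
\[
G'(r)=r^{m-1}(1+r^2)^{-(m+1)/2},\qquad F'(r)=r^{n-1}(1+r^2)^{-(n+1)/2}.
\]
Here $\Theta'(s)=(1+s^{2/q})^{-1-q/2}$ is positive and decreasing. By Theorem \ref{radial}, the answer on the sphere is affirmative for $m=2,3$ and negative for $m\ge4$.

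\end{document}
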